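\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{frontmatter}

\title{A short proof of convergence for the combinatorial Yamabe flow in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solid angles of a tetrahedron spanned by four tangent spheres are written
as sums of three arcsines. This formula gives a short, self-contained proof of
Glickenstein's theorem on the combinatorial Yamabe flow: the curvature satisfies
a heat equation weighted by dual areas, and it converges to a constant along
every nonsingular solution. The same formula is then used to show that the
normalized radii converge whenever the flow exists for all time.
\end{abstract}

\begin{keyword}
Yamabe flow, sphere packing, solid angle, discrete Laplacian
\end{keyword}

\end{frontmatter}

\section{Introduction}

Thurston \cite{thurston} described a metric on a triangulated surface by placing
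a circle at each vertex, and Chow and Luo \cite{chowluo} deformed such metrics
by a discrete Ricci flow. Cooper and Rivin \cite{cooperrivin} passed to three
dimensions, with spheres for circles and solid angles for angles. The
corresponding Yamabe flow was introduced by Glickenstein \cite{g1}. He showed
that the curvature obeys a heat equation whose weights are areas of dual cells,
and that the curvatures of a nonsingular solution tend to a common constant.
Ge, Jiang and Shen \cite{gjs} later obtained exponential convergence under
assumptions on the triangulation or on the initial energy.

The work in Glickenstein's theorem lies in the geometry of one tetrahedron. In
\cite{g1} the Schl\"afli formula is quoted, the dihedral angles are
differentiated through the Euclidean and spherical laws of cosines, and the
resulting expressions are compared with the dual areas. A later proof of the
variation formula \cite{g3} follows the motion of a vertex geometrically, in a
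more general setting. We shall replace these arguments by one closed formula for
the solid angles (Lemma~\ref{angles}). It gives the Schl\"afli identity in one
display, and the dual areas by differentiating a sine. It also shows that the
curvature stays continuous as a tetrahedron flattens. The two parts of the
theorem are Corollary~\ref{heat} and Proposition~\ref{main}. Convergence uses
only Sections 2, 3 and 5, and no result on sphere packings beyond the condition
for a tetrahedron to exist. Section~6 is a supplement, needed for neither part,
on the convergence of the radii themselves.

The monotone quantity that we use is Glickenstein's, and the signed heights in
Lemma~\ref{angles} are also computed in \cite{g1}. The splitting of each
dihedral angle into contributions from its two faces amounts to the equality of
the sums of opposite dihedral angles. This is due to Katsuura \cite{katsuura},
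and was recently explained by duality and applied to rigidity by He, Hu and Lei
\cite{hhl}. Our contribution is to combine the splitting with the heights and
to derive the whole theorem from the result.

\section{Geometric structures and solid angles}

Let $\mathcal{S}=\{\mathcal{S}_0,\ldots,\mathcal{S}_3\}$ be a triangulation of a
closed three-manifold. Radii $r:\mathcal{S}_0\to(0,\infty)$ give each edge the
length $\ell_{ij}=r_i+r_j$. When working in one tetrahedron we number its
vertices $1,\ldots,4$, write $i,j,m,n$ for these numbers in any order, and call
the face opposite $m$ \emph{face $m$}. Put
\[
b_m=\frac1{r_m},\qquad y_m=b_i+b_j+b_n-b_m,\qquad
Q=\sum_m b_my_m=\Big(\sum_m b_m\Big)^2-2\sum_m b_m^2 .
\]
The six lengths belong to a nondegenerate Euclidean tetrahedron exactly when
$Q>0$ \cite{cooperrivin,g1}. We call $r$ a \emph{metric} if this holds in every
tetrahedron. Its curvature is
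\[
K_i=4\pi-\sum\alpha_i,
\]
where the sum is over the tetrahedra containing $i$, and $\alpha_i$ is the solid
angle at $i$. If $\beta_{ij}$ is the dihedral angle along $\{i,j\}$, then
$\alpha_i=\beta_{ij}+\beta_{im}+\beta_{in}-\pi$. By Heron's formula, the inradius
$\rho_m$ of face $m$ satisfies
\begin{equation}\label{heron}
\frac1{\rho_m^2}=\frac{r_i+r_j+r_n}{r_ir_jr_n}
=b_ib_j+b_ib_n+b_jb_n=\frac{Q+y_m^2}{4}.
\end{equation}

\begin{lem}\label{angles}
If $Q>0$, there is a sphere of radius $\rho=2/\sqrt Q$ tangent to all six edges.
Let $h_m$ be the signed distance from its center to the plane of face $m$,
positive on the side of the tetrahedron, and let $\phi_m=\arcsin(h_m/\rho)$. Then
\begin{equation}\label{formula}
\cos\phi_m=\tfrac12\rho_m\sqrt Q,\qquad
\sin\phi_m=\tfrac12\rho_my_m,\qquad
\alpha_i=2\sum_{m\ne i}\phi_m-\pi .
\end{equation}
\end{lem}

\begin{pf}
Let $v_1,\ldots,v_4$ be the vertices. Choose the origin so that
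$|v_i|^2-r_i^2$ has the same value $w$ for all $i$; these are three independent
linear conditions. Then $v_i\cdot v_j=w-r_ir_j$ for $i\neq j$. Write
$0=\sum\lambda_mv_m$ with $\sum\lambda_m=1$. The scalar product with $b_iv_i$ gives
\[
\sum_m\lambda_mr_m-2\lambda_ir_i=wb_i .
\]
Summing over $i$ gives $\sum\lambda_mr_m=\frac w2\sum b_m$, and so
$\lambda_i=wb_iy_i/4$. Hence $wQ=4$, and $h_m$ has the sign of $y_m$.

The point $c_{ij}=(r_jv_i+r_iv_j)/\ell_{ij}$ of the edge $\{i,j\}$ satisfies
$c_{ij}\cdot v_i=c_{ij}\cdot v_j=w$. It is therefore orthogonal to the edge, and
$|c_{ij}|^2=w=\rho^2$. Thus the sphere of radius $\rho$ about the origin touches
every edge, and it cuts each face in the incircle. This gives
$\cos\phi_m=\rho_m/\rho$. The formula for $\sin\phi_m$ follows from
(\ref{heron}) and the sign of $h_m$.

The plane through $c_{ij}$ orthogonal to $\{i,j\}$ contains the origin and the
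incenters of faces $m$ and $n$. The rays from $c_{ij}$ through these incenters
bound the angle $\beta_{ij}$. The ray through the origin makes angles $\phi_m$
and $\phi_n$ with them, each counted positively toward the interior. As
$|\phi_m+\phi_n|<\pi$, we get $\beta_{ij}=\phi_m+\phi_n$. Now add over the three
edges at $i$. \qed
\end{pf}

By (\ref{heron}), $y_m\neq0$ whenever $Q\le0$. Hence
\[
\phi_m=\arcsin\frac{y_m}{\sqrt{\max(Q,0)+y_m^2}}
\]
extends $\phi_m$ continuously to all positive radii, and the extension is
locally constant where $Q<0$. Through (\ref{formula}), \emph{each $K_i$ becomes
a bounded, continuous, scale invariant function on $(0,\infty)^{\mathcal{S}_0}$}.
This recovers the extension by constants constructed by Xu \cite{xu}.

\section{Combinatorial Yamabe flow}

A solution of the flow is a family of metrics with
\begin{equation}\label{flow}
\frac{dr_i}{dt}=-K_ir_i .
\end{equation}
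The normalized radii and the average curvature are
\[
p_i=\frac{r_i}{\sum_jr_j},\qquad k=\sum_ip_iK_i ,
\]
and (\ref{flow}) gives $dp_i/dt=(k-K_i)p_i$.

To differentiate $k$ we need the Schl\"afli identity $\sum r_i\,d\alpha_i=0$ in
each tetrahedron. Let $R=r_1r_2r_3r_4$. By (\ref{heron}) we have
$\sum_{i\ne m}r_i=Rb_m/\rho_m^2$, and by (\ref{formula}) we have
$d\phi_m=\cos^2\phi_m\,d\tan\phi_m=\frac14\rho_m^2Q\,d(y_m/\sqrt Q)$. Therefore
\[
\sum_ir_i\,d\alpha_i=\frac{RQ}2\sum_mb_m\,d\Big(\frac{y_m}{\sqrt Q}\Big)
=\frac{R\sqrt Q}2\Big(\sum_mb_m\,dy_m-\frac12\,dQ\Big)=0 .
\]
The last equality holds because $y$ is obtained from $b$ by a constant symmetric
matrix and $Q=b\cdot y$. Summing over tetrahedra gives $\sum p_i\,dK_i=0$, so
\begin{equation}\label{monotone}
\frac{dk}{dt}=\sum_i(k-K_i)p_iK_i=-\sum_ip_i(K_i-k)^2 .
\end{equation}
Since $k$ is bounded, along any solution on $[0,\infty)$ it decreases to a finite
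limit $k(\infty)$.

\section{Combinatorial Laplacians}

Within one tetrahedron, the cell dual to $\{i,j\}$ consists of two right
triangles. Their common hypotenuse joins $c_{ij}$ to the center of the sphere,
and their right angles are at the incenters of faces $m$ and $n$. Its signed
area is
\[
A_{ij}=\tfrac12(\rho_mh_m+\rho_nh_n)=\frac{y_m\rho_m^2+y_n\rho_n^2}{2\sqrt Q}.
\]
Let $\ell_{ij}^*$ be the sum of these areas over the tetrahedra containing
$\{i,j\}$.

\begin{lem}\label{dual}
For $i\ne j$,
\[
r_ir_j\frac{\partial\alpha_i}{\partial r_j}=\frac{2A_{ij}}{\ell_{ij}}.
\]
\end{lem}

\begin{pf}
Differentiating the sine in (\ref{formula}) and dividing by the cosine gives
\[
\sqrt Q\,d\phi_m=dy_m+y_m\,d\log\rho_m .
\]
We add this over the faces $j,m,n$ and take the coefficient of $db_j$. The sum
$y_j+y_m+y_n$ contributes $1$, and $\rho_j$ does not involve $b_j$. From
$\rho_m^{-2}=(b_i+b_j)(b_i+b_n)-b_i^2$ we get
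\[
\frac{\partial\log\rho_m}{\partial b_j}=-\frac{\rho_m^2(b_i+b_n)}2
=-\frac{1+b_i^2\rho_m^2}{2(b_i+b_j)},
\]
and likewise for $\rho_n$. Since $y_m+y_n=2(b_i+b_j)$,
\[
\frac{\sqrt Q}2\,\frac{\partial\alpha_i}{\partial b_j}
=1-\frac{y_m+y_n+b_i^2(y_m\rho_m^2+y_n\rho_n^2)}{2(b_i+b_j)}
=-\frac{b_i^2\sqrt Q\,A_{ij}}{b_i+b_j}.
\]
Finally, $r_ir_j\,\partial/\partial r_j=-(b_j/b_i)\,\partial/\partial b_j$ and
$b_ib_j/(b_i+b_j)=1/\ell_{ij}$. \qed
\end{pf}

\begin{cor}\label{heat}
Along the flow, $dK_i/dt=(\Delta K)_i$, where
\[
(\Delta f)_i=\frac2{r_i}\sum_{\{i,j\}\in\mathcal{S}_1}
\frac{\ell_{ij}^*}{\ell_{ij}}(f_j-f_i).
\]
The operator $\Delta$ is self-adjoint for the inner product $\sum f_ig_ir_i$.
\end{cor}

\begin{pf}
Scale invariance gives $\sum_jr_j\,\partial\alpha_i/\partial r_j=0$, so
\[
-\frac{d\alpha_i}{dt}=\sum_{j\ne i}r_j\frac{\partial\alpha_i}{\partial r_j}(K_j-K_i).
\]
Apply Lemma~\ref{dual} and sum over the tetrahedra at $i$. Self-adjointness
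follows from $\ell_{ij}^*=\ell_{ji}^*$. \qed
\end{pf}

\begin{rem}
This is the operator defined in \cite[Section 3]{g1}. The dual area formula in
\cite[Section 4]{g1} is printed without the factor $2$. For unit radii, the
explicit derivative in \cite[Section 3]{g1} equals $1/(3\sqrt2)$, while
$A_{ij}/\ell_{ij}=1/(6\sqrt2)$, in agreement with Lemma~\ref{dual}. As observed
in \cite{g1}, the areas can be negative: $b=(1,1,1,6)$ gives $Q=3$ and
$2\sqrt Q\,A_{12}=\frac7{13}-1$.
\end{rem}

\section{Convergence to constant curvature}

We use the hypothesis of \cite{g1}, which places no positive lower bound on $Q$.

\begin{defn}
A solution of (\ref{flow}) is \emph{nonsingular} if it is a metric for all
$t\in[0,\infty)$ and there is $\delta>0$ with $p_i(t)\ge\delta$ for all $i$ and $t$.
\end{defn}

\begin{prop}\label{main}
Along a nonsingular solution, $k(t)$ and every $K_i(t)$ converge to $k(\infty)$.
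\end{prop}

\begin{pf}
By (\ref{monotone}),
\[
\delta\int_0^\infty(K_i-k)^2\,dt\le k(0)-k(\infty)<\infty .
\]
The path $p(t)$ has bounded speed and stays in the compact set
$\{p:\sum p_j=1,\ p_j\ge\delta\}$, on which $K_i-k$ is a continuous function of
$p$. So $K_i-k$ is uniformly continuous in $t$. If $|K_i-k|\ge\varepsilon$ at
arbitrarily large times, then $|K_i-k|\ge\varepsilon/2$ on infinitely many
disjoint intervals of a fixed length, and the integral diverges. Hence
$K_i-k\to0$. \qed
\end{pf}

The last step is Barb\u{a}lat's lemma. In \cite{g1} the limit $dk/dt\to0$ is
inferred from monotonicity and boundedness alone, which do not suffice in
general. The continuity of $K_i$ at $Q=0$ supplies what is needed.

\section{Long term behavior}

Proposition~\ref{main} concerns only the curvatures. To show that the radii
converge as well, we use the convexity of the total curvature $\sum r_iK_i$.
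Local convexity goes back to Cooper and Rivin \cite{cooperrivin} (see also
\cite{rivin,g2,dg}), and the global statement to Xu \cite{xu}. We keep the known
strategy of fixing the signature by continuity and then extending by constants.
Formula (\ref{formula}) makes both steps brief, and no determinant is computed.

\begin{lem}\label{compare}
For any two metrics $r$ and $s$,
\[
\sum_is_iK_i(r)\le\sum_is_iK_i(s).
\]
\end{lem}

\begin{pf}
It suffices to prove $\sum s_i\alpha_i(r)\ge\sum s_i\alpha_i(s)$ in one
tetrahedron. Where $Q>0$, the matrix $H=(\partial\alpha_i/\partial r_j)$ is
symmetric by Lemma~\ref{dual}, and $Hr=0$. The maps $\phi\mapsto\alpha$ and
$b\mapsto y$ are affine isomorphisms, and $\tan\phi_m=y_m/\sqrt Q$. So a vector
killed by $H$ is killed by the differential of $b/\sqrt Q$, and is therefore a
multiple of $r$. Thus $H$ has constant rank three. The region $Q>0$ is connected,
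being the convex set $\{b>0:\sum b_m>\sqrt2\,|b|\}$ in the variables $b$, so the
signature of $H$ is constant too. For unit radii, $H$ has positive off-diagonal
entries and zero row sums. Hence $H$ is negative semidefinite throughout.

Put $r^\tau=r+\tau(s-r)$ and $f(\tau)=\sum s_i\alpha_i(r^\tau)$ for
$0\le\tau\le1$, using the extended angles. Then $f$ is continuous, and the
nonzero rational function $Q(r^\tau)$ has finitely many zeros. Where it is
negative, $f'=0$. Where it is positive, $s=r^\tau+(1-\tau)(s-r)$ gives
\[
f'(\tau)=s^TH(s-r)=(1-\tau)(s-r)^TH(s-r)\le0 ,
\]
with $H$ evaluated at $r^\tau$. So $f(0)\ge f(1)$. \qed
\end{pf}

The equation for $p$ is a replicator equation, for which relative entropy is a
standard Lyapunov function \cite{hs,abb}. We borrow that device.

\begin{prop}\label{radii}
Along any solution on $[0,\infty)$, $p(t)$ converges to a point $s$ with
$s_i\geq0$. If the solution is nonsingular, then $s_i>0$ and $K_i(s)=k(\infty)$
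for all $i$.
\end{prop}

\begin{pf}
Choose $t_\nu\to\infty$ such that $p(t_\nu)$ has a limit $s$.
Lemma~\ref{compare} gives $\sum p_i(t_\nu)K_i(t)\le k(t_\nu)$, and hence
$\sum s_iK_i(t)\le k(\infty)\le k(t)$ for all $t$. So the function
\[
D(t)=\sum_{s_i>0}s_i\log\frac{s_i}{p_i(t)}
\quad\text{satisfies}\quad
\frac{dD}{dt}=\sum_is_iK_i-k\le0 .
\]
Since $D(t_\nu)\to0$, we have $D(t)\to0$. The inequality
$\log x\le2(\sqrt x-1)$ gives $D\ge\sum_i(\sqrt{s_i}-\sqrt{p_i})^2$, so
$p(t)\to s$. The last assertion follows from Proposition~\ref{main} and the
continuity of $K_i$. \qed
\end{pf}

This also gives the classification in \cite[Section 6]{g1}. Consider a maximal
solution on $[0,T)$. If $T<\infty$, the radii have positive finite limits because
$d\log r_i/dt=-K_i$ is bounded, so maximality forces $Q\to0$ in some tetrahedron.
If $T=\infty$, then either all $s_i$ are positive and the solution is
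nonsingular, or some $p_i(t)$ tends to zero.

\section{Further remarks}

The limit $s$ of a nonsingular solution has $Q\ge0$ in every tetrahedron. We do
not claim that these inequalities are strict, and in case of equality $K_i(s)$
refers to the extended angles. If each $Q(p(t))$ stays bounded away from zero,
then $s$ is a nondegenerate metric of constant curvature.

The proof of Lemma~\ref{compare} also recovers the Euclidean case of Xu's global
rigidity theorem \cite{xu}. If two metrics $r$ and $s$ have the same curvature,
then $f$ is constant in every tetrahedron, and $f'(0)=0$ puts $s-r$ in the kernel
of $H$ at $r$. Thus $s$ is a multiple of $r$ on each tetrahedron, and so on each
component of the manifold.

\end{document}
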